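\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\title{Threshold numbers of multipartite graphs with small parts:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$k$-threshold graph}, the vertices carry real ranks, and two vertices are adjacent exactly when their rank sum reaches an odd number of $k$ fixed thresholds. The least possible $k$ is the \emph{threshold number} of the graph. Answering a question of Chen and Hao, Kittipassorn and Sumalroj found the threshold numbers of $K_{3,\dots,3}$, $K_{4,\dots,4}$, $nK_3$ and $nK_4$. We give a short self-contained proof of all four formulas. The lower bounds follow from comparing ranks, and the upper bounds from a parity argument for vectors with entries $0$ and $\pm1$.
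\end{abstract}

\section{Introduction}

A \emph{threshold graph} is a graph whose vertices can be given real weights so that the edges are the pairs whose total weight reaches a fixed value. These graphs go back to Chv\'atal and Hammer~\cite{C} and are the subject of the monograph~\cite{MP}.

Jamison and Sprague~\cite{JS} extended the definition to several thresholds $\theta_1<\dots<\theta_k$. A \emph{representation} of a graph $G$ with these thresholds gives each vertex $v$ a real \emph{rank} $r_v$ so that, for distinct vertices $u$ and $v$,
\[
uv\in E(G)\iff |\{i:\theta_i\le r_u+r_v\}|\text{ is odd}.
\]
The \emph{threshold number} $\Theta(G)$ is the least number of thresholds in a representation of $G$. Since a threshold above all rank sums changes nothing, a representation with $k$ thresholds exists precisely when $k\ge\Theta(G)$.

Write $nK_d$ for the disjoint union of $n$ copies of $K_d$, and $K_{n\times d}$ for its complement. Jamison and Sprague~\cite{JS} raised the problem of computing $\Theta$ for complete multipartite graphs. Chen and Hao~\cite{CH} showed that, for $n\ge2$ parts of size greater than $n$, the answer is $2n-2$, and that it is $2n-1$ for the complement. They also asked about $K_{n\times3}$. Puleo~\cite{P} had obtained a lower bound of order $n^{1/3}$ for $\Theta(nK_3)$. The exact values for parts of sizes three and four were found by Kittipassorn and Sumalroj~\cite{KS}. To state them, put
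\[
g(m)=m+\binom m3\qquad(m\ge0).
\]

\begin{thm}[Kittipassorn and Sumalroj~\cite{KS}]\label{thm3}
Put $p_m=g(m)+2$ and $q_m=g(m)+1$.
\begin{enumerate}[(i)]
\item For $n\ge2$, \ $\Theta(K_{n\times3})=\begin{cases}2m&\text{if }n=p_{m-1},\\2m+1&\text{if }p_{m-1}<n<p_m.\end{cases}$
\item For $n\ge1$, \ $\Theta(nK_3)=\begin{cases}2m-1&\text{if }n=q_{m-1},\\2m&\text{if }q_{m-1}<n<q_m.\end{cases}$
\end{enumerate}
\end{thm}

\begin{thm}[Kittipassorn and Sumalroj~\cite{KS}]\label{thm4}
Put $s_m=g(\lfloor m/2\rfloor)+g(\lceil m/2\rceil)+2$ and $t_m=s_m-1$.
\begin{enumerate}[(i)]
\item For $n\ge2$, \ $\Theta(K_{n\times4})=\begin{cases}2m&\text{if }n=s_{m-1},\\2m+1&\text{if }s_{m-1}<n<s_m.\end{cases}$
\item For $n\ge1$, \ $\Theta(nK_4)=\begin{cases}2m-1&\text{if }n=t_{m-1},\\2m&\text{if }t_{m-1}<n<t_m.\end{cases}$
\end{enumerate}
\end{thm}

Wang~\cite{W} later extended Theorem~\ref{thm3} to parts of size at most three, building on the lemmas of~\cite{KS}. We know of no earlier proof of either theorem other than the original one.

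In this paper we give a simpler proof of both theorems. Several ingredients are inherited. Coloring pairs by the position of their rank sum is an idea of Puleo~\cite{P}. The forbidden pairs of colored triangles come from~\cite{P,KS}. The halving of the colors for parts of size four and the bound for unbounded intervals come from~\cite{KS}, as do the extremal configurations, up to a change of coordinates and a choice of constants. All of these are proved below. The simplification is in three places.
\begin{itemize}
\item The key lower bound lemma of~\cite{KS} is proved there by solving for six ranks and excluding three ranges of a parameter. Here it follows from looking at the smallest of four ranks (Lemma~\ref{label}).
\item The construction for parts of size four is checked in~\cite{KS} through ten cases, two auxiliary results and a perturbation argument. We describe all its parts by one rule and check it by one parity count (Lemma~\ref{cube}). The ranks and thresholds are explicit integers.
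\item The end values $n=p_{m-1},q_{m-1},s_{m-1},t_{m-1}$ take six further constructions in~\cite{KS}. We replace them by one step that applies to any configuration (Lemma~\ref{convert}). It treats a graph and its complement together.
\end{itemize}

Section~\ref{sec3} contains the common tools and the proof of Theorem~\ref{thm3}. Theorem~\ref{thm4} is proved in Section~\ref{sec4}, and Section~\ref{secend} comments on larger parts.

\section{Threshold numbers of $K_{n\times3}$ and $nK_3$}\label{sec3}

This section has four lemmas. Lemmas~\ref{nest} and~\ref{label} limit the number of parts that a given number of intervals can accommodate, and Lemma~\ref{f3} shows that the limit is attained for parts of size three. Lemma~\ref{convert} turns such counts into threshold numbers.

Consider finitely many ranked vertices, divided into \emph{parts} of size $d\ge3$. The rank sum of two distinct vertices is an \emph{inner sum} if they lie in the same part, and a \emph{cross sum} otherwise. An \emph{$m$-system} is such a collection of parts together with $m$ bounded intervals
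\[
[\alpha_1,\beta_1),\dots,[\alpha_m,\beta_m),\qquad \alpha_1<\beta_1<\dots<\alpha_m<\beta_m,
\]
whose union contains every inner sum and no cross sum. Let $f_d(m)$ be the largest number of parts in an $m$-system. We allow a system with no parts, so $f_d(0)=0$. An inner sum has \emph{color} $i$ if it lies in $[\alpha_i,\beta_i)$. By definition,
\begin{equation}\label{between}
\text{no cross sum lies weakly between two inner sums of the same color.}
\end{equation}
In sums and inequalities, we let a vertex stand for its rank.

The first lemma says that pairs of the same color in different parts are nested. Puleo~\cite{P} used this observation for $nK_2$ and $nK_3$.

\begin{lem}[Puleo~\cite{P}]\label{nest}
In an $m$-system, let $x_1+x_2$ and $y_1+y_2$ be inner sums of the same color from different parts. If $x_1\le y_1$, then $x_2>y_2$.
\end{lem}

\begin{proof}
Otherwise $x_1+x_2\le x_1+y_2\le y_1+y_2$, contrary to~\eqref{between}.
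\end{proof}

A \emph{triangle} is a set of three vertices in one part. Its \emph{label} is the set of colors that occur an odd number of times among its three inner sums. Thus three distinct colors $i,j,k$ give the label $\{i,j,k\}$, while colors $i,j,j$ give the label $\{i\}$, whether or not $i=j$. The next statement combines a lemma of~\cite{P} with the key lemma of~\cite{KS}.

\begin{lem}\label{label}
In an $m$-system, triangles in different parts have different labels. Hence, for any set $C$ of colors, at most $g(|C|)$ parts contain a triangle with all its colors in $C$.
\end{lem}

\begin{proof}
Suppose that triangles $x_1x_2x_3$ and $y_1y_2y_3$ in different parts have the same label.

If the label has three elements, number the vertices so that $x_a+x_b$ and $y_a+y_b$ have the same color for all $a\ne b$. Either $x_a\le y_a$ for two indices $a$, or $y_a\le x_a$ for two indices $a$. Both contradict Lemma~\ref{nest}.

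If the label is $\{i\}$, number the vertices so that $x_1+x_2$ and $y_1+y_2$ have color $i$. In each triangle the other two sums then share a color. By symmetry, we may assume that $x_1$ is the smallest of $x_1,x_2,y_1,y_2$. Lemma~\ref{nest} gives $y_2<x_2$, so
\[
x_1+x_3\le y_2+x_3\le x_2+x_3,
\]
contrary to~\eqref{between}.

The second assertion follows because $C$ has $g(|C|)$ subsets of size one or three.
\end{proof}

In particular, $f_d(m)\le g(m)$ for every $d\ge3$.

For the constructions, we first give each vertex a vector in $\{-1,0,1\}^h$. We write $e_1,\dots,e_h$ for the unit vectors and $[h]=\{1,\dots,h\}$. The \emph{support} of a vector is the set of positions of its nonzero entries. Vectors are turned into ranks by the additive map
\[
\varphi\colon\mathbb Z^h\to10\mathbb Z,\qquad \varphi(v)=\sum_{i=1}^h10^iv_i.
\]
This map is injective on $\{-2,\dots,2\}^h$: if two such vectors first differ in position $i$, then their images differ modulo $10^{i+1}$.

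\begin{lem}\label{f3}
For all $m\ge0$, we have $f_3(m)=g(m)$.
\end{lem}

\begin{proof}
We need an $m$-system with $g(m)$ parts. For each $i\in[m]$, take a part with vectors $e_i,e_i,e_i$. For each three-element set $\{i,j,k\}\subseteq[m]$, take a part with vectors
\[
e_i+e_j-e_k,\qquad e_i-e_j+e_k,\qquad -e_i+e_j+e_k.
\]
The vectors of two vertices in the same part add up to some $2e_\ell$. Vectors from different parts have different supports, so their sum has an odd entry. By the injectivity of $\varphi$, the ranks $\varphi(v)$ and the intervals $[2\cdot10^\ell,\,2\cdot10^\ell+1)$, $\ell\in[m]$, form an $m$-system.
\end{proof}

A representation differs from a system only in that inner sums may also lie in unbounded intervals, which we call \emph{rays}. Each ray makes room for exactly one more part.

\begin{lem}\label{convert}
For $d\ge3$, $n\ge1$ and $m\ge0$,
\begin{enumerate}[(i)]
\item $\Theta(nK_d)\le2m$ if and only if $n\le f_d(m)$;
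\item $\Theta(nK_d)\le2m+1$ if and only if $n\le f_d(m)+1$;
\item $\Theta(K_{n\times d})\le2m+1$ if and only if $n\le f_d(m)+1$;
\item $\Theta(K_{n\times d})\le2m+2$ if and only if $n\le f_d(m)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
The thresholds cut the line into intervals that hold the rank sums of nonedges and of edges alternately, starting with nonedges. Inner sums belong to edges in $nK_d$ and to nonedges in $K_{n\times d}$. So the region reserved for inner sums consists of $m$ bounded intervals together with no ray in (i), a right ray $[\theta,\infty)$ in (ii), a left ray $(-\infty,\theta')$ in (iii), and both rays in (iv).

Suppose that a representation exists. If two parts had inner sums in $[\theta,\infty)$, then each would contain a rank at least $\theta/2$, giving a cross sum in that ray. If two parts had inner sums in $(-\infty,\theta')$, then each would contain a rank less than $\theta'/2$, with the same consequence. Deleting at most one part per ray therefore leaves an $m$-system, which gives the bound on $n$.

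Conversely, take an $m$-system with $f_d(m)$ parts, and choose $L>0$ so that all its ranks and interval endpoints lie in $(-L,L)$. If a right ray is available, let it be $[4L,\infty)$ and add a part with all ranks $2L$. If a left ray is available, let it be $(-\infty,-4L)$ and add a part with all ranks $-3L$. The new inner sums lie in the rays, and the old rank sums do not. A new cross sum equals $-L$, $2L+x$ or $-3L+x$ with $|x|<L$. Its absolute value lies in $[L,4L)$, so it avoids both the intervals and the rays. The endpoints of the intervals and rays are thus the thresholds of a representation for the largest claimed $n$. Deleting parts gives every smaller $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Comparing consecutive bounds in Lemma~\ref{convert} gives, for $d\ge3$ and $m\ge1$,
\begin{equation}\label{formula}
\begin{aligned}
\Theta(K_{n\times d})=2m&\iff n=f_d(m-1)+2,\\
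\Theta(K_{n\times d})=2m+1&\iff f_d(m-1)+2<n<f_d(m)+2,\\
\Theta(nK_d)=2m-1&\iff n=f_d(m-1)+1,\\
\Theta(nK_d)=2m&\iff f_d(m-1)+1<n<f_d(m)+1.
\end{aligned}
\end{equation}
Take $d=3$. By Lemma~\ref{f3}, we have $f_3(m)+2=p_m$ and $f_3(m)+1=q_m$ for all $m\ge0$.
\end{proof}

\section{Threshold numbers of $K_{n\times4}$ and $nK_4$}\label{sec4}

In view of~\eqref{formula}, it remains to compute $f_4$. Lemma~\ref{halve} bounds it from above by splitting the colors into two halves, as in~\cite{KS}. Lemma~\ref{cube} is the parity count behind the matching construction, which is completed in Lemma~\ref{f4}.

\begin{lem}\label{halve}
For all $m\ge0$, we have $f_4(m)\le g(\lfloor m/2\rfloor)+g(\lceil m/2\rceil)$.
\end{lem}

\begin{proof}
In an $m$-system, call the first $\lfloor m/2\rfloor$ colors \emph{low} and the others \emph{high}. In a part with ranks $x_1\le x_2\le x_3\le x_4$, the sum $x_2+x_3$ is the largest in the triangle $x_1x_2x_3$ and the smallest in the triangle $x_2x_3x_4$. If its color is low, the first triangle has only low colors. Otherwise the second has only high colors. Now apply Lemma~\ref{label} to the low colors and to the high colors.
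\end{proof}

The construction uses all vectors in $\{-1,0,1\}^h$ with at most three nonzero entries, where $h\ge0$. For each $S\subseteq[h]$ with $|S|\le3$, we group the vectors with support $S$ as follows.
\begin{itemize}
\item If $|S|$ is even, they form a single class.
\item If $|S|$ is odd, they form two classes, according to the parity of the number of entries $-1$.
\end{itemize}
The classes are thus the points $\{0\}$, $\{e_i\}$ and $\{-e_i\}$, the squares $\{\pm e_i\pm e_j\}$, and the two regular tetrahedra inscribed in each cube $\{\pm e_i\pm e_j\pm e_k\}$. Each class gives a part of size four: a square or tetrahedron gives one vertex for each of its vectors, and a point gives four vertices with the same vector. Call the part \emph{even} or \emph{odd} according to the parity of $|S|$. There are $2g(h)$ odd parts and $1+\binom h2=g(h+1)-g(h)$ even parts.

\begin{lem}\label{cube}
Two distinct vertices with vectors $u$ and $v$ lie in the same part if and only if
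\begin{enumerate}[(a)]
\item $u+v=\pm2e_i$ for some $i$, or
\item $u+v=0$ and both vertices lie in even parts.
\end{enumerate}
\end{lem}

\begin{proof}
If the supports differ, then the parts differ, and (a) and (b) fail because $u+v$ has an odd entry. So let both supports be $S$, and let $u$ and $v$ agree in exactly $t$ positions of $S$. Then (a) says that $t=1$, and (b) says that $t=0$ and $|S|$ is even. If $|S|\ge2$, then $u\ne v$, so $t<|S|$.

If $|S|$ is even, then the vertices lie in the same part, and $t\le1$ as required. If $|S|$ is odd, then they lie in the same part exactly when the number $|S|-t$ of disagreements is even, that is, when $t$ is odd. Since $t<3$, this means $t=1$.
\end{proof}

\begin{lem}\label{f4}
For all $h\ge0$, we have $f_4(2h+1)\ge g(h)+g(h+1)$ and $f_4(2h)\ge2g(h)$.
\end{lem}

\begin{proof}
Give a vertex with vector $v$ the rank $\varphi(v)$ if its part is odd, and $\varphi(v)+1$ if its part is even. Two vertices with vectors $u$ and $v$ then have rank sum $\varphi(u+v)+\delta$, where $\delta\in\{0,1,2\}$ counts how many of them lie in even parts. Recall that $\varphi$ takes values in $10\mathbb Z$ and is injective on $\{-2,\dots,2\}^h$. Hence (a) holds exactly when the rank sum lies in one of the $2h$ intervals
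\[
[c,c+3),\qquad c=\pm2\cdot10^i,\quad i\in[h],
\]
and (b) holds exactly when it lies in $[2,3)$. By Lemma~\ref{cube}, we have a $(2h+1)$-system with $g(h)+g(h+1)$ parts. Removing the even parts and the interval $[2,3)$ leaves a $2h$-system with $2g(h)$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Lemmas~\ref{halve} and~\ref{f4} give $f_4(m)=g(\lfloor m/2\rfloor)+g(\lceil m/2\rceil)$ for all $m\ge0$. So $f_4(m)+2=s_m$ and $f_4(m)+1=t_m$, and the theorem is~\eqref{formula} with $d=4$.
\end{proof}

\section{Concluding Remarks}\label{secend}

Kittipassorn and Sumalroj~\cite{KS} remark that their method yields bounds for larger parts. In the present setting, one such bound is
\begin{equation}\label{general}
f_d(m_1+\dots+m_{d-2})\le g(m_1)+\dots+g(m_{d-2})\qquad(d\ge3,\ m_j\ge0).
\end{equation}
To prove it, split the colors into $d-2$ consecutive runs of lengths $m_1,\dots,m_{d-2}$. In a part with ranks $x_1\le\dots\le x_d$, the $d-1$ sums $x_a+x_{a+1}$ are nondecreasing, so two consecutive ones have colors in the same run. The corresponding triangle $x_ax_{a+1}x_{a+2}$ has all its colors in that run, and Lemma~\ref{label} applies.

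Taking every $m_j\le2$ in~\eqref{general} shows that $f_d(m)\le m$ for $m\le2d-4$. Equality holds, as we see by giving the whole $i$th part the rank $10^i$. By~\eqref{formula}, it follows that $\Theta(K_{n\times d})=2n-2$ and $\Theta(nK_d)=2n-1$ for $2\le n\le2d-3$. Since $\Theta$ is monotone under taking induced subgraphs, the formulas of Chen and Hao~\cite{CH} hold as soon as every part has size at least $(n+3)/2$.

By~\eqref{formula}, the problem posed in~\cite{KS} of finding $\Theta(K_{n\times d})$ for all $n$ when $d\ge5$ comes down to the following.

\begin{prob}
Find $f_d(m)$ for $d\ge5$ and $m>2d-4$.
\end{prob}

\end{document}
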